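\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{Lemma}
\renewcommand{\thesublemma}{\Alph{sublemma}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{On elementary chains and automorphisms\\ of uncountable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous chains of models which are elementary in the sense of Ehrenfeucht--Fra\"\i ss\'e games of length $\omega_1$. We prove in ZFC that the union theorem fails for such chains at every limit length. This solves a problem of Shelah, Tuuri and V\"a\"an\"anen. For chains of length $\omega_2$ of models of power $\omega_1$ we find the exact consistency strength, with CH, of two theorems of countable model theory. Kueker's theorem on elementary extensions and automorphisms corresponds to a Mahlo cardinal, and the union theorem to a weakly compact cardinal.
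\end{abstract}

\noindent
This paper continues the work of Shelah, Tuuri and V\"a\"an\"anen \cite{STV} on uncountable versions of Kueker's theorems. Write $\sigma(\A)$ for the cardinality of the automorphism group of $\A$. If a countable model $\A$ has a proper $L_{\infty\omega}$-elementary extension, then $\sigma(\A)=2^\omega$. Indeed, elementarity survives unions of chains, so the extension can be iterated $\omega_1$ times, and a countable model which is equivalent to an uncountable one has $2^\omega$ automorphisms (\cite{Ku}, see also \cite{Gao}). The last step is carried over to power $\omega_1$ in \cite{STV}, but the first one breaks down. Theorem~7 of \cite{STV} gives a model of power $\omega_1$ with a proper elementary extension and at most $\omega_1$ automorphisms. Propositions 10 and 11 there give continuous elementary chains of lengths $\omega$ and $\omega_1$ whose unions are not elementary extensions. The authors leave it open whether this can happen at length $\omega_2$ or greater.

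Theorem~\ref{zfc} below shows in ZFC that it happens at every limit length. It also shows that no chain shorter than $\omega_2$ can guarantee more than $\omega_1$ automorphisms. The models in this theorem have at least as many elements as the chain has members. There remains the case which corresponds exactly to the countable argument. By a \emph{long chain} we mean a strictly increasing continuous elementary chain of length $\omega_2$ of models of power $\omega_1$. Consider the following statements.
\begin{itemize}
\item[(K)] The members of every long chain have $2^{\omega_1}$ automorphisms.
\item[(U)] The union of every long chain is an elementary extension of its members.
\end{itemize}
In Theorem~\ref{mahlo} we prove that CH + (K) is equiconsistent with a Mahlo cardinal. In particular, in $L$ there is a long chain of models with only $\omega_1$ automorphisms. Theorem~\ref{reflection} shows that under CH the statement (U) is equivalent to a reflection principle for games. Hence CH + (U) is equiconsistent with a weakly compact cardinal (Theorem~\ref{wc}). For comparison, the analogue of Kueker's dichotomy ``$\sigma(\A)\le\omega$ or $\sigma(\A)=2^\omega$'' has the strength of an inaccessible cardinal \cite[Theorem 16]{STV}.

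The closest other work concerns determinacy of the Ehrenfeucht--Fra\"\i ss\'e game of length $\omega_1$ \cite{MSV}. Hyttinen, Shelah and V\"a\"an\"anen \cite{HSV} showed that CH together with determinacy on models of power $\omega_2$ has the strength of a weakly compact cardinal, and the consistency of (U) can also be deduced from their theorem. Our main task is to construct counterexamples. The usual constructions from non-reflecting stationary sets realize new types over countable sets at stages of cofinality $\omega$, so they do not give elementary chains. We use one construction for all three theorems. As in \cite[Theorem 14]{STV} and in the work of L\"ucke and Shelah \cite{LS}, isomorphisms are controlled by an inverse system of groups. The idea of making them carry witnesses for a $\Sigma^1_1$ statement comes from Shelah and V\"ais\"anen \cite{SV}. The new ingredient is an action of the limit group which lets the model grow. It is built on the guessing rule of Hardin and Taylor \cite{HT}.

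All vocabularies are finitary and no larger than the models. In the Ehrenfeucht--Fra\"\i ss\'e game between $\A$ and $\B$, at each move $\forall$ chooses an element of one model and $\exists$ answers in the other. She wins if the chosen pairs form a partial isomorphism. We say that a player \emph{wins} a game if he or she has a winning strategy in it. We write $\A\equiv_{\omega_1}\B$ if $\exists$ wins the game of length $\omega_1$. For $\A\subseteq\B$ we write $\A\preceq_{\omega_1}\B$ if she wins it from the identity map of any countable subset of $\A$. These are elementary equivalence and the elementary submodel relation of the language $M_{\infty\omega_1}$ \cite{Hy,Ka,STV}. For models of power $\omega_1$ they amount to isomorphism, and to isomorphism over every countable subset of $\A$. A chain $(\A_\alpha)_{\alpha<\lambda}$ is \emph{elementary} if $\A_\alpha\preceq_{\omega_1}\A_\beta$ whenever $\alpha<\beta<\lambda$, and \emph{continuous} if it takes unions at limit stages.

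A model of power $\omega_1$ is \emph{perfect} if $\exists$ wins the following game of length $\omega_1$, in which a countable partial automorphism is extended. At each move $\forall$ names a point to be added to the domain or to the range, $\exists$ offers two contradictory extensions which do this, and $\forall$ selects one. We quote Propositions 2 and 3 of \cite{STV}: a model of power $\omega_1$ which is $\equiv_{\omega_1}$ to a model of larger power is perfect, and a perfect model has $2^{\omega_1}$ automorphisms. Thus (U) implies (K).

\begin{theorem}\label{zfc}
Let $\kappa>\omega$ be regular and let $\lambda<\kappa^+$ be a limit ordinal. There is a strictly increasing continuous chain $(\A_\alpha)_{\alpha<\lambda}$ of models of power $\kappa$, with union $\A_\lambda$, such that for all $\alpha<\beta<\lambda$:
\begin{itemize}
\item[(i)] every subset of $\A_\alpha$ of power $<\kappa$ is fixed pointwise by some isomorphism of $\A_\alpha$ onto $\A_\beta$;
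\item[(ii)] $\sigma(\A_\alpha)=\kappa$ and $\sigma(\A_\lambda)=1$;
\item[(iii)] $\forall$ wins the Ehrenfeucht--Fra\"\i ss\'e game of length $\omega+1$ between $\A_\alpha$ and $\A_\lambda$.
\end{itemize}
\end{theorem}

\begin{remark}
By (i) the chain is elementary for every logic whose formulas have fewer than $\kappa$ free variables. The length in (iii) is the least possible, since $\A_\lambda$ is an $L_{\infty\omega}$-elementary extension of $\A_\alpha$.
\end{remark}

We describe the construction in the generality needed later. Call a function $x:\kappa\to\kappa\setminus\{0\}$ \emph{plain}. A \emph{list} is a pair $\ell=(c,(x_i)_{i<\kappa})$, where $c:\kappa\to\kappa$ and each $x_i$ is plain. We call $c$ the \emph{tag} and the $x_i$ the \emph{entries} of $\ell$, and we put $D(\ell)=\{x_i\mid i<\kappa\}$. For $\nu<\kappa$ let
\[
\ell\res\nu=(c\res\nu,\,(x_i\res\nu)_{i<\nu}).
\]

Fix a nonempty set $\mathcal L$ of lists. Let $T$ be the tree of all $\ell\res\nu$ with $\ell\in\mathcal L$ and $\nu<\kappa$. We call $\ell\res\nu$ a \emph{node} of height $\nu$. Let $[T]\supseteq\mathcal L$ be the set of lists all of whose restrictions are in $T$. We assume that
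\begin{equation}\label{size}
|[T]|\le\kappa\quad\text{or}\quad\kappa^{<\kappa}=\kappa .
\end{equation}
Then $|T|=\kappa$. The members of $T\cup[T]$ are called \emph{letters}. For a node $a$ we put $D(a)=\emptyset$, and $a\res\nu=a$ if the height of $a$ is at most $\nu$.

Let $F$ be the free group on the letters and $F_\nu$ the subgroup generated by the nodes of height $\le\nu$. Restriction of letters gives a homomorphism $g\mapsto g\res\nu$ of $F$ onto $F_\nu$. Distinct letters have distinct restrictions for all large $\nu$, so a reduced word remains reduced when it is restricted to a large $\nu$. We say that $g$ \emph{ends in} $\ell$ if the rightmost symbol of its reduced word is $\ell$ with exponent $+1$. The next lemma is an instance of the argument of \cite[Section 3]{LS}.

\begin{lemma}\label{limit}
Suppose $h_\nu\in F_\nu$ and $h_\mu\res\nu=h_\nu$ for $\nu\le\mu<\kappa$. Then there is a unique $g\in F$ with $g\res\nu=h_\nu$ for all $\nu$.
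\end{lemma}

\begin{proof}
The length of $h_\nu$ is a non-decreasing function of $\nu$. As $\kappa$ has uncountable cofinality, it is constant from some point on. Beyond that point restriction causes no cancellation. So the symbols in a given position have a fixed exponent, and their nodes $a_\nu$ satisfy $a_\mu\res\nu=a_\nu$. Such a sequence is either eventually constant or the sequence of restrictions of a list in $[T]$. This gives $g$, and uniqueness is clear.
\end{proof}

Next we let $F$ act on sequences. For $\mu\le\kappa$ put
\[
\Pi_\mu=\prod_{\nu<\mu}(F_{\nu+1}\times\kappa).
\]
We identify a value $(1,j)$ with the ordinal $j$, so plain functions belong to $\Pi_\kappa$. A value $(h,j)$ with $h\ne1$ is called \emph{marked}.

Given $x\res\nu$, a letter $\ell$ makes a \emph{guess} at $x(\nu)$. Let $a=\ell\res(\nu+1)$. Suppose that $a$ has height $\nu+1$ and that $x\res\nu=x_i\res\nu$ for one of its entries $x_i$, $i\le\nu$. Then the guess is $x_i(\nu)$ for the least such $i$. In all other cases the guess is $0$. If the guess is $k$, we define
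\[
(\ell x)(\nu)=
\begin{cases}
(1,0)&\text{if }x(\nu)=(1,k),\\
(a,k)&\text{if }x(\nu)=(a^{-1},0),\\
(ah,j)&\text{if }x(\nu)=(h,j)\text{ is any other value.}
\end{cases}
\]
For fixed $x\res\nu$ this is left multiplication by $a$ followed by a transposition, so it is a permutation of $F_{\nu+1}\times\kappa$. Hence $\ell x=y$ can be solved uniquely by recursion on $\nu$, and $\ell$ is a permutation of each $\Pi_\mu$. We obtain actions of $F$ satisfying
\[
(gx)\res\nu=(g\res\nu)(x\res\nu).
\]
Note that $(\ell x)(\nu)=0$ exactly when $\ell$ guesses $x(\nu)$ correctly. The following lemma says that a wrong guess leaves a mark which the rest of a reduced word cannot remove.

\begin{lemma}\label{marks}\leavevmode
\begin{itemize}
\item[(i)] Let $1\ne h\in F_{\nu+1}$, $x\in\Pi_{\nu+1}$ and $x(\nu)=j$, where $0<j<\kappa$. Then $(hx)(\nu)=(h,j)$, unless $h$ ends in a node which guesses $x(\nu)$ correctly.
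\item[(ii)] Let $\ell$ be a letter and $x\in\Pi_\kappa$. Then $\ell x$ is eventually $0$ if and only if $x$ is eventually $0$ or $x\in D(\ell)$.
\item[(iii)] Let $1\ne g\in F$ and let $x$ be plain. If $gx$ has only boundedly many marked values, then $g$ ends in a list $\ell$ with $x\in D(\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $b=a^{\pm1}$, where $a$ is a node of height $\le\nu+1$. By the definition, $b$ changes a $\nu$th value $(h',j)$ into $(bh',j)$ whenever $h'\notin\{1,b^{-1}\}$. As $j\ne0$, the same is true for $h'=1$, unless $b=a$ and $a$ guesses $j$. Apply the symbols of $h$ from right to left. The first step is covered by the assumption. At the later steps $h'\notin\{1,b^{-1}\}$, because the word is reduced.

(ii) We have to see when the guesses of $\ell$ are eventually correct. The guesses of a node are eventually $0$, so the claim holds for nodes. Let $\ell$ be a list with entries $x_i$. Once $x$ has taken the value $0$, all later guesses are $0$. So they are eventually correct if $x$ is eventually $0$. If $x=x_i$ with $i$ least, then by the regularity of $\kappa$ we have $x\res\nu\ne x_{i'}\res\nu$ for all $i'<i$ when $\nu$ is large. Again the guesses are eventually correct.

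Conversely, suppose they are eventually correct and $x$ is not eventually $0$. Choose $\nu$ such that $x(\nu)\ne0$ and all guesses from $\nu$ on are correct. There is a least $i\le\nu$ with $x\res\nu=x_i\res\nu$. By induction on $\mu\ge\nu$ we have $x\res\mu=x_i\res\mu$, and $i$ remains the least such index. Thus $x=x_i$.

(iii) For large $\nu$ the restriction of the word $g$ to $\nu+1$ is reduced and $(gx)(\nu)$ is not marked. By (i), $g$ ends in a letter $\ell$ whose guesses at $x$ are eventually correct. By (ii), $x\in D(\ell)$.
\end{proof}

Let $X\subseteq\Pi_\kappa$ be the union of the $F$-orbits of the entries of the lists in $[T]$. Let $Q$ be the set of those members of $X$ which are eventually $0$. By (\ref{size}) the members of $X$ have altogether at most $\kappa$ proper initial segments, so $|Q|\le\kappa$. Lemma~\ref{marks}(ii) gives
\begin{equation}\label{onto}
\ell\,(Q\cup D(\ell))=Q\quad\text{for every letter }\ell.
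\end{equation}

For any set $D\subseteq X$ of plain functions we now define a model $\A(D)$. Its universe is the disjoint union of $Y=\{(\nu,h)\mid\nu<\kappa,\ h\in F_\nu\}$ and $Q\cup D$. It has a predicate for $Y$ and the following binary relations:
\begin{itemize}
\item[(a)] $(\nu,h)\sqsubseteq(\mu,h')$ iff $\nu\le\mu$ and $h=h'\res\nu$;
\item[(b)] for $\nu<\kappa$ and $u\in F_\nu$, the relation $S_{\nu,u}=\{((\nu,h),(\nu,hu))\mid h\in F_\nu\}$;
\item[(c)] for $\nu<\kappa$ and every initial segment $t\in\Pi_\nu$ of a member of $X$, the relation
\[
R_t=\{((\nu,h),x)\mid h\in F_\nu,\ x\in Q\cup D,\ x\res\nu=ht\}.
\]
\end{itemize}
The map $D\mapsto\A(D)$ preserves inclusions and unions of chains. If $|D|\le\kappa$, then $\A(D)$ has power $\kappa$. For $g\in F$ define
\[
f_g(\nu,h)=(\nu,(g\res\nu)h),\qquad f_g(x)=gx.
\]
Distinct elements of $F$ give distinct maps of $Y$.

\begin{lemma}\label{isos}
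The isomorphisms of $\A(D)$ onto $\A(D')$ are exactly the maps $f_g$ with $g(Q\cup D)=Q\cup D'$.
\end{lemma}

\begin{proof}
These maps clearly preserve the relations and their negations. Let $f$ be any isomorphism. By (b) there are $h_\nu\in F_\nu$ with $f(\nu,u)=(\nu,h_\nu u)$ for all $u\in F_\nu$. By (a) and Lemma~\ref{limit} there is $g\in F$ with $h_\nu=g\res\nu$ for all $\nu$. If $x\in Q\cup D$, then $R_{x\res\nu}((\nu,1),x)$ holds, so $f(x)\res\nu=h_\nu(x\res\nu)$ for all $\nu$. Hence $f(x)=gx$.
\end{proof}

\begin{lemma}\label{local}
Let $\ell$ and $m$ be letters with $D(\ell)\subseteq D(m)$, and let $C$ be a subset of $\A(D(\ell))$ of power $<\kappa$. Then some isomorphism of $\A(D(\ell))$ onto $\A(D(m))$ fixes $C$ pointwise.
\end{lemma}

\begin{proof}
By (\ref{onto}), both $\ell x$ and $mx$ are eventually $0$ for each $x\in C\setminus Y$. Choose $\nu<\kappa$ such that all these sequences are $0$ from $\nu$ on, and $\mu\le\nu$ whenever $(\mu,h)\in C$. Let $a=\ell\res\nu$, $b=m\res\nu$ and
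\[
g=m^{-1}ba^{-1}\ell .
\]
By (\ref{onto}), $g$ maps $Q\cup D(\ell)$ onto $Q\cup D(m)$. As $g\res\nu=1$, the isomorphism $f_g$ fixes $C\cap Y$.

Let $x\in C\setminus Y$. The nodes $a$ and $b$ guess $0$ at every coordinate $\ge\nu$, so they and their inverses leave the value $0$ at such a coordinate unchanged. Thus $ba^{-1}\ell x$ is $0$ from $\nu$ on. Below $\nu$ it equals $b(x\res\nu)=(mx)\res\nu$. Therefore $ba^{-1}\ell x=mx$, that is, $gx=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zfc}]
Fix an injection $e:\lambda\to\kappa\setminus\{0\}$. Let $z_\xi$ be the plain function with constant value $e(\xi)$, and let $D_\alpha=\{z_\xi\mid\xi<\alpha\}$ for $\alpha\le\lambda$. For $0<\alpha<\lambda$ choose a list $\ell_\alpha$ with tag $z_\alpha$ and $D(\ell_\alpha)=D_\alpha$. Let $\mathcal L$ be the set of these lists. A node of positive height lies on only one of them, so $[T]=\mathcal L$ and (\ref{size}) holds. Put $\A_\alpha=\A(D_\alpha)$. Then (i) follows from Lemma~\ref{local}, where for $\alpha=0$ we take $\ell$ to be a node.

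Each node gives an automorphism of $\A_0$, and $|F|=\kappa$. So $\sigma(\A_\alpha)=\sigma(\A_0)=\kappa$ for $\alpha<\lambda$. Suppose $f_g$ is an automorphism of $\A_\lambda$ and $g\ne1$. Every $gz_\xi$ is plain or eventually $0$. By Lemma~\ref{marks}(iii), $g$ ends in a list which has all the $z_\xi$ as entries. There is no such list in $[T]$, and (ii) follows.

For (iii) it suffices to consider $\A_0$. Player $\forall$ moves only in $\A_\lambda$. He builds an increasing sequence of ordinals $\xi_n<\lambda$, starting with $\xi_0=0$. Assume that $\exists$ does not lose at a finite move. At stage $n$ he plays $z_{\xi_n}$, and she answers with some $q_n\in Q$. He chooses $\nu_n$ with $q_n(\nu_n)=0$ and plays $(\nu_n+1,1)$. By (c) her answer is a pair $(\nu_n+1,h_n)$ such that
\[
q_n\res(\nu_n+1)=h_n\,(z_{\xi_n}\res(\nu_n+1)).
\]
Here $h_n\ne1$, and by Lemma~\ref{marks}(i) it ends in a node which guesses $e(\xi_n)$ at $\nu_n$. This node is $\ell_\alpha\res(\nu_n+1)$ for a unique $\alpha$, and $\alpha>\xi_n$. He sets $\xi_{n+1}=\alpha$.

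At move $\omega$ he plays $(\nu,1)$ with $\nu>\sup_n\nu_n$. By (a) she needs a word $h$ with $h\res(\nu_n+1)=h_n$ for all $n$. For every $n$ this word must contain a node of positive height lying on $\ell_{\xi_{n+1}}$. These nodes are distinct, so there is no such word.
\end{proof}

\begin{remark}
The vocabulary can be made finite. Add a copy of $(\kappa,<)$ to the models and use it to index the relations (b) and (c), which then become one ternary relation. The isomorphisms are not affected. In (iii), $\forall$ also plays the index of each relation $R_t$ that he uses. If $\exists$ answers with a different ordinal, he wins in finitely many moves.
\end{remark}

From now on $\kappa=\omega_1$. We need two preliminary lemmas. The first is well known (compare \cite{NS,Ko}). A game of length $\omega_1$ with moves from a given set is \emph{closed} if $\exists$ wins exactly those plays whose countable initial segments all lie in a given set $W$. The games defining $\equiv_{\omega_1}$ and perfectness are closed.

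\begin{lemma}\label{absolute}
Let $V[H]$ be an extension by a countably closed forcing. Then $\exists$ wins a closed game of $V$ in $V$ if and only if she wins it in $V[H]$.
\end{lemma}

\begin{proof}
A strategy is winning just when all countable positions which follow it lie in $W$. There are no new positions in $V[H]$, so winning strategies remain winning. Conversely, suppose $p$ forces that $\dot\tau$ is a winning strategy. In $V$ she builds a descending sequence of conditions below $p$, deciding at each move the value of $\dot\tau$ at the current position, and plays that value. Every position so reached is forced to be in $W$, and so is in $W$.
\end{proof}

For a long chain we need $\omega_2$ lists, and then $[T]$ may be much larger than $\mathcal L$. We use the tags to control the additional lists. A \emph{frame} is a structure $M=(M,\in,\lhd,\omega_1,\vec x,\dots)$, possibly with finitely many further constants, such that:
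\begin{itemize}
\item[(i)] $M$ is a transitive model of $\mathrm{ZF}^-$ and $\lhd$ well-orders $M$;
\item[(ii)] $\vec x\in M$ is an $\omega_1$-sequence of plain functions;
\item[(iii)] every element of $M$ is definable from countable ordinals.
\end{itemize}
Here $\mathrm{ZF}^-$ is set theory with collection and without the power set axiom. Formulas may contain names for countable ordinals. Fix the vocabulary and an enumeration $(\varphi_i(v))_{i<\omega_1}$ of the formulas with at most $v$ free. Put $c_M(i)=\mu+1$ if $\mu$ is the least countable ordinal with $M\models\varphi_i(\mu)$, and $c_M(i)=0$ if there is none. The list of $M$ is $\ell_M=(c_M,\vec x)$.

\begin{lemma}\label{frames}
Let $\mathcal M$ be a set of frames of one vocabulary and $\mathcal L=\{\ell_M\mid M\in\mathcal M\}$. In $V$, and in any countably closed extension, every $\ell\in[T]$ is the list of a frame which satisfies every sentence true in all members of $\mathcal M$.
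\end{lemma}

\begin{proof}
Let $\ell=(c,\vec x)$, and for $\nu<\omega_1$ choose $M_\nu\in\mathcal M$ with $\ell_{M_\nu}\res\nu=\ell\res\nu$. Every sentence is some $\varphi_i$, so its truth value in $M_\nu$ is eventually constant. Let $\Theta$ be the complete theory of the eventually true sentences. Each countable part of $\Theta$ holds in some $M_\nu$.

Let $N$ consist of the definable elements of a model of $\Theta$. Every nonempty definable set has a $\lhd$-least element, so $N\models\Theta$. An infinite descending sequence for $\in$ or $\lhd$ in $N$ would be described by countably many sentences of $\Theta$, and would give such a sequence in some $M_\nu$. So $\lhd$ well-orders $N$, and we may take $N$ transitive.

If $\varphi_i$ defines in $N$ a member of the ordinal denoted by the constant $\omega_1$, then $c(i)=\mu+1$ for some $\mu$, and $\varphi_i(\mu)\in\Theta$. So the members of this ordinal are exactly the values of the names of countable ordinals. These are ordered correctly, so each name, and the constant $\omega_1$, has its intended value. Thus $N$ is a frame. Finally, each value $c(i)$ or $x_i(\nu)$ is recorded by a sentence which is eventually true. Hence $\ell_N=\ell$.
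\end{proof}

A \emph{code} of a set $w$ is a function $z:\omega_1\to\{1,2\}$ which, through G\"odel's pairing function, describes a relation on $\omega_1$ isomorphic to $\in$ on the transitive closure of $\{w\}$. A code determines the set that it codes.

\begin{theorem}\label{mahlo}
CH + (K) is equiconsistent with the existence of a Mahlo cardinal. More precisely:
\begin{itemize}
\item[(i)] if a Mahlo cardinal is Levy-collapsed to $\omega_2$, then the members of every long chain are perfect;
\item[(ii)] if CH holds and $\omega_2$ is not Mahlo in $L$, then there is a long chain whose members have exactly $\omega_1$ automorphisms.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\lambda$ be Mahlo, let $H$ be generic for $\mathrm{Col}(\omega_1,{<}\lambda)$, and let $H_\mu$ be its restriction to $\mathrm{Col}(\omega_1,{<}\mu)$. CH holds in $V[H]$. Take a long chain $(\A_\alpha)_{\alpha<\lambda}$ there. We may assume that its union has universe $\lambda$. By the $\lambda$-chain condition there is in $V$ a club of ordinals $\mu$ such that $\A_\mu$ has universe $\mu$, the universe of $\A_0$ is bounded in $\mu$, and $\A_0,\A_\mu\in V[H_\mu]$. Choose an inaccessible $\mu$ in this club.

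In $V[H_\mu]$ the models $\A_0$ and $\A_\mu$ have powers $\omega_1$ and $\omega_2$. They are isomorphic in the countably closed extension $V[H]$. By Lemma~\ref{absolute}, $\A_0\equiv_{\omega_1}\A_\mu$ in $V[H_\mu]$. So $\A_0$ is perfect in $V[H_\mu]$, and by the same lemma in $V[H]$. The other members of the chain are isomorphic to $\A_0$.

(ii) The plan is to arrange that a list in $[T]$ is determined by its set of entries. We begin with the standard reshaping argument, which goes back to \cite{JS}.

\begin{sublemma}
There is $B\subseteq\omega_2$ such that $L[B\cap\delta]$ contains a bijection of $\omega_1$ onto $\delta$ whenever $\omega_1\le\delta<\omega_2$.
\end{sublemma}

\begin{proof}
There is a club in $\omega_2$ of ordinals which are singular in $L$. Choose a continuous sequence $(\gamma_\alpha)_{\alpha<\omega_2}$ below $\omega_2$ with $\gamma_0=\omega_1$ and $\gamma_{\alpha+1}\ge\gamma_\alpha+\omega_1$, such that $\gamma_\alpha$ is singular in $L$ for limit $\alpha$. Let $B\cap[\gamma_\alpha,\gamma_\alpha+\omega_1)$ describe a well-ordering of $\omega_1$ of type $\gamma_{\alpha+1}$.

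A least counterexample $\delta$ would be the cardinal successor of $\omega_1$ in $L[B\cap\delta]$, hence regular in $L$. So $\gamma_\alpha<\delta\le\gamma_{\alpha+1}$ for some $\alpha$, and $\gamma_\alpha+\omega_1<\delta$. But then $L[B\cap\delta]$ contains a well-ordering of $\omega_1$ of type at least $\delta$.
\end{proof}

If $z$ is a code and $i<\omega_1$, let $z^i$ be obtained from $z$ by adding $2$ to its value at $i$. Call $\{z^i\mid i<\omega_1\}$ the \emph{cluster} of $z$. Different codes have disjoint clusters. Since $z^\nu$ and $z^{\nu+1}$ first differ at $\nu$, we have:
\begin{equation}\label{miss}
\text{at each $\nu$, each letter guesses wrongly on some member of each cluster.}
\end{equation}

Call a pair $(\delta,b)$ \emph{good} if $\delta>\omega_1$ is a limit ordinal, $b\subseteq\delta$, and $L[b\cap\xi]$ contains a code of $(\xi,b\cap\xi)$ whenever $\omega_1\le\xi\le\delta$. Take for each $\xi$ the first such code in the canonical well-ordering of $L[b\cap\xi]$. Let $D_{\delta,b}$ be the union of the clusters of these codes for $\omega_1\le\xi<\delta$.

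Let $M_{\delta,b}$ be the first level $L_\beta[b]$, $\beta>\delta$, which satisfies $\mathrm{ZF}^-$ + ``$(\delta,b)$ is good''. Here $\omega_1$ is treated as a parameter. This level computes $D_{\delta,b}$ correctly and contains a map of $\omega_1$ onto $\delta$. We equip it with its canonical well-ordering, the first enumeration $\vec x$ of $D_{\delta,b}$ with domain $\omega_1$, and the constants $\omega_1$, $\delta$ and $b$.

Then $M_{\delta,b}$ is a frame. For the elements definable from countable ordinals form an elementary submodel which includes $\delta$. Its transitive collapse is a level $L_{\beta'}[b]$, $\delta<\beta'\le\beta$, with the same first order properties. By the choice of $\beta$ the collapse is $M_{\delta,b}$ itself.

By Lemma A the pairs $(\delta,B\cap\delta)$, where $\delta$ is a limit and $\omega_1<\delta<\omega_2$, are good. Let $\mathcal L$ consist of the lists of their frames. CH gives (\ref{size}). The sets $D_{\delta,B\cap\delta}$ increase strictly and continuously. By Lemma~\ref{local} the models $\A(D_{\delta,B\cap\delta})$ form a long chain, and they are isomorphic to $\A(\emptyset)$.

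\begin{sublemma}
If $\ell\in[T]$, then $D(\ell)$ is a nonempty union of clusters. If $\ell,m\in[T]$ and $D(\ell)=D(m)$, then $\ell=m$.
\end{sublemma}

\begin{proof}
Let $\ell=\ell_N$ as in Lemma~\ref{frames}, and let $\delta$ and $b$ be the constants of $N$. Then $N$ satisfies that $(\delta,b)$ is good, that $V=L[b]$, that no level above $\delta$ is a model of $\mathrm{ZF}^-$ + ``$(\delta,b)$ is good'', and that $\lhd$ and $\vec x$ are defined as above. As $N$ is transitive, $(\delta,b)$ is good and $N=M_{\delta,b}$. So $D(\ell)=D_{\delta,b}$. This set determines the pairs $(\xi,b\cap\xi)$ for $\omega_1\le\xi<\delta$. Hence it determines $\delta$, $b$ and $\ell$.
\end{proof}

\begin{sublemma}
If $g\in F$ and $gQ=Q$, then all letters of the reduced word of $g$ are nodes.
\end{sublemma}

\begin{proof}
Suppose not. Replacing $g$ by $g^{-1}$ if necessary, we can write the reduced word as $g=w\ell^{-1}v$ with $\ell\in[T]$. Choose $\nu$ such that distinct letters of $g$ have distinct restrictions to $\nu+1$.

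Take any cluster in $D(\ell)$. By (\ref{miss}) it has a member $x$ on which $\ell$ guesses wrongly at $\nu$. Let $u$ be a nonempty final segment of the reduced word $v^{-1}\ell$. By Lemma~\ref{marks}(i) the value $(ux)(\nu)$ is marked, so $ux$ is not plain. By (\ref{onto}) we have $\ell x\in Q$, and a letter or its inverse takes a member of $Q$ either into $Q$ or to a plain function. Induction on the length of $u$ now gives $ux\in Q$. In particular $v^{-1}\ell x\in Q$, and so
\[
wx=g(v^{-1}\ell x)\in Q.
\]
Since $x\notin Q$, we have $w\ne1$. By Lemma~\ref{marks}(iii), $w$ ends in a list $m$ with $x\in D(m)$. Thus $D(m)$ meets every cluster in $D(\ell)$, and by Lemma B, $D(\ell)\subseteq D(m)$.

Write $w=w'm$. The same argument, applied to $g^{-1}=v^{-1}\ell\,m^{-1}(w')^{-1}$, gives $D(m)\subseteq D(\ell)$. By Lemma B, $m=\ell$. This is impossible, since $m\ell^{-1}$ occurs in a reduced word.
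\end{proof}

By Lemma~\ref{isos}, (\ref{onto}) and Lemma C, the automorphism group of $\A(\emptyset)$ is the free group on $T$. It has power $\omega_1$, and the theorem is proved.
\end{proof}

\begin{remark}
The models in (ii) are not perfect. So, although they form a long chain, they are not $\equiv_{\omega_1}$ to any model of larger power.
\end{remark}

We turn to the statement (U). Let $W$ be a set of sequences of countable length of ordinals. In the closed game $\Gamma(W,\alpha)$ there are $\omega_1$ moves, at each of which first $\forall$ and then $\exists$ chooses an ordinal below $\alpha$. She has to keep the position in $W$. The following is the instance at $\omega_2$ of K\"onig's Game Reflection Principle \cite{Ko}.
\begin{itemize}
\item[(R)] Let $W\subseteq{}^{<\omega_1}\omega_2$ and let $E\subseteq\omega_2$ be a club. If $\exists$ wins $\Gamma(W,\alpha)$ for every $\alpha\in E$ of cofinality $\omega_1$, then she wins $\Gamma(W,\omega_2)$.
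\end{itemize}

\begin{theorem}\label{reflection}
Assume CH. Then (U) and (R) are equivalent.
\end{theorem}

\begin{proof}
Assume (R). Let $(\A_\alpha)_{\alpha<\omega_2}$ be a long chain with union $\B$, and let $C$ be a countable subset of some $\A_\gamma$. Enumerate the disjoint union of $\A_\gamma$ and $\B$ in type $\omega_2$. The game between $\A_\gamma$ and $\B$ which starts from the identity of $C$ then takes the form $\Gamma(W,\omega_2)$. For a club of $\alpha$, the game $\Gamma(W,\alpha)$ is the corresponding game between $\A_\gamma$ and $\A_\alpha$, which $\exists$ wins. Hence $\A_\gamma\preceq_{\omega_1}\B$.

Now assume (U), and let $W$ and $E$ satisfy the hypothesis of (R). Write $\lambda$ for the $\omega_2$ of the ground model. For $\omega_1\le\xi<\lambda$ choose, by CH, a code $z_\xi$ of
\[
(\xi,\ W\cap{}^{<\omega_1}\xi,\ E\cap\xi).
\]
For $\omega_1<\alpha\le\lambda$ let $D_\alpha=\{z_\xi\mid\omega_1\le\xi<\alpha\}$, and for $\alpha<\lambda$ let $\vec x_\alpha$ be an enumeration of $D_\alpha$ with domain $\omega_1$. Fix an enumeration $\vec s$ of ${}^{<\omega_1}\omega_1$ with domain $\omega_1$, and a well-ordering $\lhd$ of $H(\omega_3)$. Let $M_\alpha$ be the transitive collapse of the set of elements definable from countable ordinals in
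\[
(H(\omega_3),\in,\lhd,\omega_1,\vec x_\alpha,\alpha,W,E,\vec s\,).
\]
The collapse does not move $\omega_1$, $\vec x_\alpha$ or $\vec s$. So $M_\alpha$ is a frame, and the set of entries of its list is $D_\alpha$. Every $M_\alpha$ satisfies the following statements about its constants:
\begin{itemize}
\item[(a)] $\alpha$ is a surjective image of $\omega_1$, and every entry of $\vec x$ is a code of the triple $(\xi,W\cap{}^{<\omega_1}\xi,E\cap\xi)$ for some $\xi<\alpha$;
\item[(b)] if $\beta\le\alpha$ has uncountable cofinality and $E$ is unbounded in $\beta$, then $\exists$ wins $\Gamma(W,\beta)$;
\item[(c)] $\vec s$ is an $\omega_1$-sequence whose terms have the lengths and values that they really have.
\end{itemize}

Apply the construction to the lists of these frames. By Lemma~\ref{local} the models $\A(D_\alpha)$, $\omega_1<\alpha<\lambda$, form a long chain, and they are isomorphic to $\A(\emptyset)$. By (U), $\A(D_\lambda)\equiv_{\omega_1}\A(\emptyset)$.

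Let $H$ be generic for $\mathrm{Col}(\omega_1,\lambda)$. In $V[H]$ these two models are still equivalent and have power $\omega_1$, so there is an isomorphism $f$ of the first onto the second. The tree $T$, the groups $F_\nu$ and their actions on countable sequences are the same in $V[H]$, while $[T]$ and $F$ may have grown. The proof of Lemma~\ref{isos}, carried out in $V[H]$, shows that $f=f_g$ for some $g$ in the new group $F$. Every $gz_\xi$ is eventually $0$, so $g\ne1$. By Lemma~\ref{marks}(iii) there is in $V[H]$ a single list $\ell\in[T]$ with $D_\lambda\subseteq D(\ell)$.

By Lemma~\ref{frames}, $\ell$ is the list of a frame $N$ satisfying (a)--(c). Let $\alpha^*$, $W^*$ and $E^*$ be its constants. By (c), $N$ contains all countable sequences of countable ordinals. By (a) it then contains all countable sequences from $\alpha^*$. Each $z_\xi$ is an entry of $\ell$ and codes only one set. So (a) gives
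\[
\xi<\alpha^*,\qquad W^*\cap{}^{<\omega_1}\xi=W\cap{}^{<\omega_1}\xi,\qquad E^*\cap\xi=E\cap\xi
\]
whenever $\omega_1\le\xi<\lambda$. Thus $\lambda\le\alpha^*$ and $E^*$ is unbounded in $\lambda$. The cofinality of $\lambda$ is uncountable in $V[H]$, hence in $N$, and the games $\Gamma(W^*,\lambda)$ and $\Gamma(W,\lambda)$ coincide. By (b), $\exists$ wins this game in $N$. As $N$ contains all positions, she wins it in $V[H]$. By Lemma~\ref{absolute} she wins it in $V$.
\end{proof}

The strength of game reflection is known (see \cite{Ko}). We include the short argument for the form used here.

\begin{theorem}\label{wc}
CH + (U) is equiconsistent with the existence of a weakly compact cardinal.
\end{theorem}

\begin{proof}
Let $\lambda$ be weakly compact and force with $\mathrm{Col}(\omega_1,{<}\lambda)$. Then CH holds. Suppose $p$ forces that $\dot W$ and $E$ violate (R). By the chain condition we may assume that $E\in V$ and that $\dot W\subseteq V_\lambda$ is a nice name. Names for strategies can also be taken to be subsets of $V_\lambda$. So the statement that $p$ forces that $\exists$ does not win $\Gamma(\dot W,\lambda)$ is $\Pi^1_1$ over $(V_\lambda,\in,\dot W,p)$. It reflects to an inaccessible $\mu\in E$ for which $\dot W\cap V_\mu$ is a $\mathrm{Col}(\omega_1,{<}\mu)$-name for $W\cap{}^{<\omega_1}\mu$. If $H$ is generic and $p\in H$, then $\exists$ does not win $\Gamma(W,\mu)$ in $V[H_\mu]$, nor, by Lemma~\ref{absolute}, in $V[H]$. As $\mu$ has cofinality $\omega_1$ in $V[H]$, this is a contradiction. Thus (R) and (U) hold.

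Conversely, assume CH + (U), and suppose $\lambda=\omega_2$ is not weakly compact in $L$. By \cite{To} there is a $\square(\lambda)$-sequence. That is, there are clubs $C_\alpha\subseteq\alpha$, for limit $\alpha<\lambda$, such that $C_\beta=C_\alpha\cap\beta$ for all limit points $\beta$ of $C_\alpha$, while no club $C\subseteq\lambda$ satisfies $C_\beta=C\cap\beta$ at all its limit points. Such a $C$ would be called a thread.

Consider the game in which $\exists$ must answer each move of $\forall$ with a larger limit ordinal $\beta$ such that all her earlier moves are limit points of $C_\beta$ below $\beta$. Below any $\alpha$ of cofinality $\omega_1$ she wins by playing limit points of $C_\alpha$. By Theorem~\ref{reflection} she wins below $\lambda$. After forcing with $\mathrm{Col}(\omega_1,\lambda)$, let $\forall$ play a cofinal sequence against her strategy. The union of the sets $C_\beta$ for her moves $\beta$ is a thread. Take mutually generic $H$ and $H'$, with threads $C\in V[H]$ and $C'\in V[H']$. In $V[H\times H']$ the cofinality of $\lambda$ is uncountable, so $C$ and $C'$ have unboundedly many common limit points. Hence $C=C'\in V[H]\cap V[H']=V$, a contradiction.
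\end{proof}

\begin{remark}
If the least Mahlo cardinal of $L$ is Levy-collapsed to $\omega_2$ over $L$, then (K) holds and (U) fails.
\end{remark}

The statement (K) can also hold when CH fails, for a different reason.

\begin{proposition}
Suppose that there is no $\omega_2$-Aronszajn tree, and that every tree of power and height $\omega_1$ has at most $\omega_1$ uncountable branches. Then the members of every long chain have more than $\omega_1$ automorphisms. In particular, the Proper Forcing Axiom implies (K).
\end{proposition}

\begin{proof}
Let $(\A_\alpha)_{\alpha<\omega_2}$ be a long chain with $\sigma(\A_0)\le\omega_1$. Let $P_\alpha$ be the set of maps $\A_\alpha\to\A_0$ each countable restriction of which extends to an isomorphism of $\A_\alpha$ onto $\A_0$. This set is nonempty. Enumerate $\A_\alpha$ in type $\omega_1$. The proper initial segments of isomorphisms form a tree of power $\omega_1$, and the members of $P_\alpha$ are branches of it. So $|P_\alpha|\le\omega_1$.

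If $\alpha<\beta$, then $\A_\alpha$ and $\A_\beta$ are isomorphic over every countable subset of $\A_\alpha$. So restriction maps $P_\beta$ into $P_\alpha$, and the sets $P_\alpha$ are the levels of an $\omega_2$-tree. A cofinal branch would map the union of the chain injectively into $\A_0$. Hence this is an $\omega_2$-Aronszajn tree, a contradiction.

The Proper Forcing Axiom implies both assumptions \cite{Ba}, and also $2^{\omega_1}=\omega_2$ \cite{Ve}.
\end{proof}

Theorem~\ref{zfc} and Lemmas \ref{limit}--\ref{local} were proved for every regular uncountable $\kappa$. So the union theorem fails at every limit length also when elementarity is defined by games of any fixed greater length. For models smaller than the length of the chain we have treated only power $\omega_1$. There CH enters the lower bounds mainly by keeping the tree $T$ small. We do not know the exact strength of (K) or of (U) without CH, nor whether (U) is consistent with the failure of CH.

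\begin{thebibliography}{99}

\bibitem{Ba} J.~Baumgartner, Applications of the proper forcing axiom, in: Kunen, Vaughan, eds., Handbook of set-theoretic topology (North-Holland, 1984) 913--959.

\bibitem{Gao} S.~Gao, On automorphism groups of countable structures, J. Symbolic Logic 63 (1998) 891--896.

\bibitem{HT} C.~Hardin and A.~Taylor, A peculiar connection between the axiom of choice and predicting the future, Amer. Math. Monthly 115 (2008) 91--96.

\bibitem{Hy} T.~Hyttinen, Model theory for infinite quantifier languages, Fund. Math. 134 (1990) 125--142.

\bibitem{HSV} T.~Hyttinen, S.~Shelah and J.~V\"a\"an\"anen, More on the Ehrenfeucht--Fra\"\i ss\'e game of length $\omega_1$, Fund. Math. 175 (2002) 79--96.

\bibitem{JS} R.~Jensen and R.~Solovay, Some applications of almost disjoint sets, in: Bar-Hillel, ed., Mathematical logic and foundations of set theory (North-Holland, 1970) 84--104.

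\bibitem{Ka} M.~Karttunen, Model theory for infinitely deep languages, Ann. Acad. Sci. Fenn. Ser. A I Math. Diss. 50 (1984).

\bibitem{Ko} B.~K\"onig, Generic compactness reformulated, Arch. Math. Logic 43 (2004) 311--326.

\bibitem{Ku} D.~Kueker, Definability, automorphisms and infinitary languages, in: Barwise, ed., The syntax and semantics of infinitary languages (Springer, 1968).

\bibitem{LS} P.~L\"ucke and S.~Shelah, Free groups and automorphism groups of infinite structures, Forum Math. Sigma 2 (2014) e8; see also arXiv:1211.6891.

\bibitem{MSV} A.~Mekler, S.~Shelah and J.~V\"a\"an\"anen, The Ehrenfeucht--Fra\"\i ss\'e-game of length $\omega_1$, Trans. A.M.S. 339 (1993) 567--580.

\bibitem{NS} M.~Nadel and J.~Stavi, $L_{\infty\lambda}$-equivalence, isomorphism and potential isomorphism, Trans. A.M.S. 236 (1978) 51--74.

\bibitem{STV} S.~Shelah, H.~Tuuri and J.~V\"a\"an\"anen, On the number of automorphisms of uncountable models, J. Symbolic Logic 58 (1993) 1402--1418.

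\bibitem{SV} S.~Shelah and P.~V\"ais\"anen, The number of $L_{\infty\kappa}$-equivalent nonisomorphic models for $\kappa$ weakly compact, Fund. Math. 174 (2002) 97--126.

\bibitem{To} S.~Todor\v cevi\'c, Partitioning pairs of countable ordinals, Acta Math. 159 (1987) 261--294.

\bibitem{Ve} B.~Veli\v ckovi\'c, Forcing axioms and stationary sets, Adv. Math. 94 (1992) 256--284.

\end{thebibliography}

\end{document}
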